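# A Cell-by-Cell Proof of Classification Rates under Refined Margin Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short and elementary proof of the oracle inequality of Blaschzyk and Steinwart for the histogram rule. The key observation concerns cells on which the Bayes label is constant. The excess risk on such a cell is sub-exponential with scale $2/(nu)$, where $u$ is the average of $|2\eta-1|$ over the cell. These scales add up by convexity, and what remains is to count cells. The proof needs neither an oracle inequality for empirical risk minimization nor a variance bound. It reduces the factor in front of the approximation term from 6 to 1, and it also yields faster rates.

## 1. Introduction

In binary classification one observes an i.i.d. sample $D=((x_1,y_1),\dots,(x_n,y_n))$ from an unknown distribution $P$ and wants to predict the label of a new point. The histogram rule does this by a majority vote in each cube of a partition, see [6].

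Its speed of convergence depends on how much mass and noise lie near the decision boundary. Rates for partitioning and other plug-in rules under a margin condition were obtained in [1, 8]. Blaschzyk and Steinwart [2] showed that the histogram rule learns faster if critical noise occurs only near a rectifiable decision boundary. They later carried their technique over to localized support vector machines [3].

The main result of [2] is the oracle inequality [2, Theorem 3.5]. Its proof, the only one we know of, covers the input space by a near and a far region. On each region it identifies the histogram rule as an empirical risk minimizer, establishes a variance bound, estimates the approximation error, and applies the general oracle inequality [9, Theorem 7.2].

In this paper we replace these steps by an estimate for a single cell. We give up two kinds of cells entirely: those that meet both classes, and those on which the average of $|2\eta-1|$ is small. The margin conditions bound their contribution without reference to the data. On every other cell, Chernoff's bound controls the vote, and Jensen's inequality sums the resulting errors. Apart from the formula for the excess risk, Markov's and Jensen's inequalities are the only probabilistic facts we use.

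The individual ingredients have precedents.

- Counting the cells near the boundary separately, and the scale at which this is done, come from [2].
- Exponential bounds for a wrong local decision underlie [1] and, more recently, [12]. A cell-by-cell analysis of the expected risk, based on normal approximation, is given in [5].
- Giving up the region where local averages of $\eta$ are close to $1/2$ parallels the effective boundary of [4]. We bound its contribution by a variant of the truncation argument in [10].
- The convexity step is the usual proof of the triangle inequality for Orlicz norms, see [11, Section 2.2].

Our contribution is to combine them into a direct proof of the bound of [2].

Section 2 contains the assumptions and Section 3 the results. Rates are compared in Section 4, and the proofs are collected in Section 5.

## 2. General Assumptions

Let $X:=[-1,1]^d$ and $Y:=\{-1,1\}$. Let $P$ be a probability measure on $X\times Y$ with marginal $P_X$. We fix a version $\eta(x)=P(y=1\mid x)$ of the posterior probability and put $g:=|2\eta-1|$. For measurable $f:X\to Y$ and $T\subset X$ we write
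$$
\mathcal E_T(f):=\int_{T\cap\{(2\eta-1)f<0\}} g\,dP_X .
$$
Then $\mathcal E(f):=\mathcal E_X(f)$ is the excess classification risk $\mathcal R_{L,P}(f)-\mathcal R^*_{L,P}$, see [6, Theorem 2.2]. Note that $\mathcal E_T(f)$ is additive in $T$ and is at most $\int_T g\,dP_X$.

Fix a partition of $\mathbb R^d$ into axis-parallel cubes of side length $s\in(0,1]$. The nonempty intersections of these cubes with $X$ are called *cells*, and $\mathcal A$ denotes the set of cells. The cubes that meet $X$ lie in $[-2,2]^d$, so
$$
|\mathcal A|\le 4^ds^{-d}. \tag{1}
$$
On a cell $A$, the histogram rule $h_{D,s}$ takes the value $\operatorname{sign}\sum_{i=1}^n y_i\mathbf 1_A(x_i)$, where $\operatorname{sign}0:=1$.

As in the proofs of [2], distances are measured in the maximum norm. Let $X_1$, $X_{-1}$ and $X_0$ be the sets on which $\eta>1/2$, $\eta<1/2$ and $\eta=1/2$, respectively. The distance to the decision boundary is
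$$
\Delta(x):=\begin{cases} d(x,X_{-1}) & x\in X_1,\\ d(x,X_1) & x\in X_{-1},\\ 0 & x\in X_0.\end{cases}
$$
Throughout the paper we make the assumptions of [2, Theorem 3.5]. That is, for some $\alpha,\beta\in(0,\infty]$, $\gamma\in[0,\infty)$ and positive constants $c_{\rm ME},c_{\rm MNE},c_{\rm LC}$, the following hold.

- **(ME)** $P_X(\Delta<t)\le(c_{\rm ME}t)^\alpha$ for all $t>0$.
- **(MNE)** $\int_{\{\Delta<t\}}g\,dP_X\le(c_{\rm MNE}t)^\beta$ for all $t>0$.
- **(LC)** $\Delta^\gamma\le c_{\rm LC}\,g$ holds $P_X$-almost surely.
- **(G)** $X_0=\partial_XX_1=\partial_XX_{-1}$ and $\mathcal H^{d-1}(X_0)>0$. Moreover, $X_0$ is the Lipschitz image of a bounded subset of $\mathbb R^{d-1}$ (a finite set if $d=1$).

Here $\partial_X$ is the boundary relative to $X$, and $\mathcal H^{d-1}$ is the Hausdorff measure. We read $t^\infty$ as $\lim_{k\to\infty}t^k$.

With $\lambda^d$ denoting the Lebesgue measure, we call $(K,\delta^*)\in(0,\infty)\times(0,\infty]$ a *tube pair* if
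$$
\lambda^d(\{x\in X:\Delta(x)\le\delta\})\le K\delta\qquad\text{for all }0<\delta\le\delta^*. \tag{2}
$$

**Lemma 2.1.** *The function $\Delta$ is $1$-Lipschitz, and there is a tube pair with $\delta^*=\infty$.*

Our results hold for every tube pair. The number $\delta^*$ in the statement of [2, Theorem 3.5] is, by definition, one for which (2) holds with $K=4\mathcal H^{d-1}(X_0)$, so that choice is included.

## 3. Oracle Inequality and Learning Rates

We call a cell *mixed* if it meets both $X_1$ and $X_{-1}$. We call it *pure* if it is not mixed and has positive probability. For a pure cell $A$ we put
$$
u_A:=\frac1{P_X(A)}\int_A g\,dP_X .
$$
The first lemma contains the entire stochastic analysis. It shows that the cost of a pure cell can be bounded independently of its mass.

**Lemma 3.1.** *Let $\mathcal G$ be a fixed set of pure cells with $u_A>0$, and let $G$ be their union. For all $n\ge1$ and $\tau>0$, with probability $P^n\ge1-2e^{-\tau}$,*
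$$
\mathcal E_G(h_{D,s})\le\frac{2\tau}{n}\sum_{A\in\mathcal G}\frac1{u_A}.
$$

We apply this to the pure cells for which $u_A$ is not too small, and treat the other cells by the margin conditions. For a cell $A$ we write $\Delta_A:=\inf_{x\in A}\Delta(x)$.

**Lemma 3.2.** *For all $n\ge1$ and $\rho,\tau>0$, with probability $P^n\ge1-2e^{-\tau}$,*
$$
\mathcal E(h_{D,s})\le(c_{\rm MNE}s)^\beta+\frac{\rho^\gamma(c_{\rm ME}\rho)^\alpha}{c_{\rm LC}}+\frac{4c_{\rm LC}\tau}{n}\sum_{A\in\mathcal A}\max\{\rho,\Delta_A\}^{-\gamma}. \tag{3}
$$

The geometry of the decision boundary enters only when we estimate the last sum.

**Lemma 3.3.** *If $(K,\delta^*)$ is a tube pair and $s\le r\le\delta^*/2$, then at most $2\cdot4^dKrs^{-d}$ cells satisfy $\Delta_A<r$.*

To state the main theorem, let $\alpha<\infty$ and put
$$
\kappa:=(1+\gamma)(\alpha+\gamma),\qquad \nu:=\kappa+\gamma^2,\qquad \varepsilon:=\frac{\tau}{s^dn}.
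$$

**Theorem 3.4.** *Let $(K,\delta^*)$ be a tube pair, and let $n\ge1$ and $\tau,a>0$. Assume that $r:=a\,\varepsilon^{\gamma/\nu}$ satisfies*
$$
s\le r\le\delta^*/2. \tag{4}
$$
*Then, with probability $P^n\ge1-2e^{-\tau}$,*
$$
\mathcal R_{L,P}(h_{D,s})-\mathcal R^*_{L,P}\le(c_{\rm MNE}s)^\beta+c\left(\frac{\tau}{s^dn}\right)^{\frac{(1+\gamma)(\alpha+\gamma)}{(1+\gamma)(\alpha+\gamma)+\gamma^2}},
$$
*where $c:=c_{\rm ME}^\alpha/c_{\rm LC}+4^{d+1}c_{\rm LC}\,(2Ka+a^{-\gamma})$.*

This contains [2, Theorem 3.5]. To see it, take $K=4\mathcal H^{d-1}(X_0)$, and let $a$ be the constant called $\tilde c_{\alpha,\gamma,d}$ there. The two conditions imposed in [2] are
$$
s\le a^{\frac{\nu}{\nu+d\gamma}}\Big(\frac\tau n\Big)^{\frac{\gamma}{\nu+d\gamma}}
\qquad\text{and}\qquad
s^dn\ge\tau\Big(\frac{a}{\min\{\delta^*/3,1\}}\Big)^{\nu/\gamma}.
$$
They are equivalent to $s\le r$ and $r\le\min\{\delta^*/3,1\}$, respectively, and hence imply (4). The conclusion in [2] has the same exponent and the same confidence, with $6(c_{\rm MNE}s)^\beta$ as its first term.

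Our value of $c$ differs from the one computed in [2], but it depends on the same quantities. These are $\alpha,\gamma,d$ and the constants $c_{\rm ME},c_{\rm LC},\mathcal H^{d-1}(X_0)$, which appear in the formula given there but not in its notation.

The formulas of [2] degenerate for $\gamma=0$ and for $\alpha=\infty$. Theorem 3.4 includes the first case. In the second case, (1) and (3) with $\rho=1/(2c_{\rm ME})$ give the bound $(c_{\rm MNE}s)^\beta+4^{d+1}c_{\rm LC}(2c_{\rm ME})^\gamma\varepsilon$. This has the limiting exponent $1$ and needs no condition such as (4).

Choosing the side length gives the learning rates of [2, Theorem 3.6].

**Corollary 3.5.** *Let $\alpha<\infty$, $\gamma>0$ and $\beta\le\kappa/\gamma$. Fix $\tau\ge1$ and $b>0$, and put $s_n:=b\,n^{-\kappa/(\beta\nu+d\kappa)}$. There is a constant $C$ such that, for all sufficiently large $n$, with probability $P^n\ge1-2e^{-\tau}$,*
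$$
\mathcal E(h_{D,s_n})\le C\,n^{-\frac{\beta\kappa}{\beta\nu+d\kappa}}.
$$

In [2] the oracle inequality is also combined with a hold-out choice of $s$. We do not revisit that step.

Theorem 3.4 uses Lemma 3.3 for a single value of $r$. Using it for all values gives the following additional bound.

**Corollary 3.6.** *Let $\alpha<\infty$. There is a constant $C$ such that, for all $s\in(0,1]$, $n\ge1$ and $\tau>0$, with probability $P^n\ge1-2e^{-\tau}$,*
$$
\mathcal E(h_{D,s})\le(c_{\rm MNE}s)^\beta+Cs^{\alpha+\gamma}+\frac{C\tau}{s^dn}\Big(1+\int_s^1r^{-\gamma}\,dr\Big).
$$

## 4. Comparison of Rates

We consider the case $\beta=\alpha+\gamma<\infty$ with $\gamma>0$, on which the comparisons in [2, Section 4] are based. Here Corollary 3.5, like [2], gives a rate with exponent
$$
\frac{\alpha+\gamma}{\alpha+\gamma+d+\frac{\gamma^2}{1+\gamma}}.
$$
Corollary 3.6 with $s_n=n^{-1/(\alpha+\gamma+d+(\gamma-1)_+)}$ gives the exponent
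$$
\frac{\alpha+\gamma}{\alpha+\gamma+d+(\gamma-1)_+}, \tag{5}
$$
with an additional factor $\log n$ in the rate if $\gamma=1$. Since $\gamma^2/(1+\gamma)>(\gamma-1)_+$, the second rate is strictly faster for every $\gamma>0$.

Next, we compare with localized support vector machines. By (ME) and (LC), $P$ has Tsybakov noise exponent $q=\alpha/\gamma$. For $\gamma\ge1$, the rate in [3] has, up to an arbitrarily small loss, the exponent
$$
\frac{\beta(q+1)}{\beta(q+2)+(d-1)(q+1)}=\frac{\alpha+\gamma}{\alpha+2\gamma+d-1}.
$$
This equals (5), so the histogram rule matches that rate. For $\gamma<1$ the exponent in [3] is larger than (5). We make no claim of minimax optimality.

## 5. Proofs

**Proof of Lemma 2.1.** By (G), the set $X_0$ is nonempty, closed, and contained in the closures of both $X_1$ and $X_{-1}$. Hence $\Delta=\max\{d(\cdot,X_1),d(\cdot,X_{-1})\}$, which is $1$-Lipschitz. Every segment from $X_1$ to $X_{-1}$ meets $\partial_XX_1=X_0$, so $d(\cdot,X_0)\le\Delta$.

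Let $\delta\le1$, and cut the bounded domain of the Lipschitz parametrization into cubes of side length proportional to $\delta$. This divides $X_0$ into at most $M\delta^{1-d}$ sets of diameter at most $\delta$, where $M\ge1$ does not depend on $\delta$. Therefore $\{\Delta\le\delta\}$ is covered by at most $M\delta^{1-d}$ cubes of side length $4\delta$, and (2) holds with $K=4^dM$. For $\delta>1$ it holds because $\lambda^d(X)=2^d$. ∎

**Proof of Lemma 3.1.** Fix $A\in\mathcal G$, and write $p:=P_X(A)$ and $u:=u_A$. Since $A$ is pure, there is a $\sigma\in Y$ with $\sigma(2\eta-1)=g$ on $A$. The independent variables $\xi_i:=\sigma y_i\mathbf 1_A(x_i)$ take the values $\pm1$ with probabilities $p(1\pm u)/2$, and are $0$ otherwise.

For $0<z\le1$, Markov's inequality gives
$$
P^n\Big(\sum_i\xi_i\le0\Big)\le\mathbb E\,z^{\sum_i\xi_i}=\Big(1-p+\frac p2\Big((1+u)z+\frac{1-u}z\Big)\Big)^n .
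$$
Letting $z\downarrow\sqrt{(1-u)/(1+u)}$ and using $\sqrt{1-u^2}\le1-u^2/2$, we obtain
$$
P^n\Big(\sum_i\xi_i\le0\Big)\le\big(1-p+p\sqrt{1-u^2}\big)^n\le e^{-npu^2/2}.
$$
The variable $Z_A:=\mathcal E_A(h_{D,s})$ is at most $pu$, and it vanishes if $\sum_i\xi_i>0$. With $b_A:=2/(nu)$ it follows that
$$
\mathbb E\,e^{Z_A/b_A}\le1+e^{npu^2/2}\,e^{-npu^2/2}=2 .
$$

We may assume $\mathcal G\ne\emptyset$, and put $B:=\sum_{A\in\mathcal G}b_A$. By convexity of the exponential function,
$$
\mathbb E\exp\Big(\frac1B\sum_{A\in\mathcal G}Z_A\Big)\le\sum_{A\in\mathcal G}\frac{b_A}{B}\,\mathbb E\,e^{Z_A/b_A}\le2 .
$$
Markov's inequality now gives $P^n(\sum_{A\in\mathcal G}Z_A>\tau B)\le2e^{-\tau}$, which is the assertion. ∎

**Proof of Lemma 3.2.** Put $t:=\rho^\gamma/(2c_{\rm LC})$. Cells of probability zero contribute nothing. The remaining cells are of three kinds.

*Mixed cells.* Every point of a mixed cell satisfies $\Delta\le s$. By (MNE), these cells together contribute at most $\int_{\{\Delta\le s\}}g\,dP_X\le(c_{\rm MNE}s)^\beta$.

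*Pure cells with $u_A<t$.* Let $U$ be their union. By (LC), we have $g\ge2t$ almost surely on $\{\Delta\ge\rho\}$. Hence
$$
2\int_Ug\,dP_X\le2t\,P_X(U)\le\int_Ug\,dP_X+2t\,P_X(\Delta<\rho).
$$
By (ME), these cells contribute at most $\int_Ug\,dP_X\le2t(c_{\rm ME}\rho)^\alpha$. This is the second term of (3).

*Pure cells with $u_A\ge t$.* Averaging (LC) over $A$ gives $u_A\ge\Delta_A^\gamma/c_{\rm LC}$. Together with $u_A\ge t$ this yields
$$
1/u_A\le2c_{\rm LC}\max\{\rho,\Delta_A\}^{-\gamma}.
$$
By Lemma 3.1, with probability at least $1-2e^{-\tau}$ these cells contribute at most the third term of (3). ∎

**Proof of Lemma 3.3.** In each cell with $\Delta_A<r$, pick a point $x_A$ with $\Delta(x_A)<r$, and put $Q_A:=X\cap(x_A+[-s,s]^d)$. Then $\lambda^d(Q_A)\ge s^d$. Since $\Delta$ is $1$-Lipschitz and $s\le r$, we also have $Q_A\subset\{\Delta\le2r\}$.

If $x\in Q_A$, then the cube of the partition that contains $A$ lies in $x+[-2s,2s]^d$. Comparing volumes shows that each $x$ belongs to at most $4^d$ of the sets $Q_A$. The number $N$ of cells in question therefore satisfies
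$$
Ns^d\le\sum_A\lambda^d(Q_A)\le4^d\lambda^d(\{\Delta\le2r\})\le2\cdot4^dKr. \qquad ∎
$$

**Proof of Theorem 3.4.** In the sum in (3), we bound the terms with $\Delta_A<r$ by $\rho^{-\gamma}$ and the others by $r^{-\gamma}$. By Lemma 3.3 and (1), with probability at least $1-2e^{-\tau}$,
$$
\mathcal E(h_{D,s})\le(c_{\rm MNE}s)^\beta+\frac{c_{\rm ME}^\alpha}{c_{\rm LC}}\,\rho^{\alpha+\gamma}+4^{d+1}c_{\rm LC}\big(2K\,\varepsilon r\rho^{-\gamma}+\varepsilon r^{-\gamma}\big).
$$
Choose $\rho:=\varepsilon^{(1+\gamma)/\nu}$. Since $r=a\varepsilon^{\gamma/\nu}$ and $\nu-\gamma^2=\kappa$, we have
$$
\rho^{\alpha+\gamma}=\varepsilon^{\kappa/\nu},\qquad \varepsilon r\rho^{-\gamma}=a\,\varepsilon^{\kappa/\nu},\qquad \varepsilon r^{-\gamma}=a^{-\gamma}\varepsilon^{\kappa/\nu}.
$$
Inserting these values proves the theorem. ∎

**Proof of Corollary 3.5.** For $s=s_n$ we have $\varepsilon=\tau b^{-d}n^{-\beta\nu/(\beta\nu+d\kappa)}$. The choice $a:=b^{1+d\gamma/\nu}$ gives
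$$
r=b\,\tau^{\gamma/\nu}n^{-\beta\gamma/(\beta\nu+d\kappa)}.
$$
Thus $r\ge s_n$, because $\beta\gamma\le\kappa$ and $\tau\ge1$, and $r\to0$ as $n\to\infty$. So Theorem 3.4 applies for large $n$. Both of its terms are constant multiples of $n^{-\beta\kappa/(\beta\nu+d\kappa)}$. ∎

**Proof of Corollary 3.6.** Take a tube pair $(K,\infty)$ from Lemma 2.1. Every cell satisfies
$$
\max\{s,\Delta_A\}^{-\gamma}\le1+\gamma\int_s^1r^{-\gamma-1}\,\mathbf 1_{\{\Delta_A<r\}}\,dr .
$$
Summing over the cells and using (1) and Lemma 3.3, we obtain
$$
\sum_{A\in\mathcal A}\max\{s,\Delta_A\}^{-\gamma}\le4^ds^{-d}\Big(1+2K\gamma\int_s^1r^{-\gamma}\,dr\Big).
$$
The assertion follows from (3) with $\rho=s$. ∎
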